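\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,xspace}
\usepackage{hyperref}

\spnewtheorem{thm}[theorem]{Theorem}{\bfseries}{\itshape}
\spnewtheorem{cor}[theorem]{Corollary}{\bfseries}{\itshape}
\spnewtheorem{lem}[theorem]{Lemma}{\bfseries}{\itshape}
\spnewtheorem{dfn}[theorem]{Definition}{\bfseries}{\rmfamily}
\spnewtheorem{cnj}[theorem]{Conjecture}{\bfseries}{\rmfamily}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\co}[1]{\overline{#1}}
\DeclareMathOperator{\nec}{nec}
\DeclareMathOperator{\mim}{mim}
\newcommand{\FVS}{\textsc{Feedback Vertex Set}\xspace}
\newcommand{\IM}{\textsc{Induced Matching}\xspace}
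\newcommand{\WSR}{\textsc{Weighted $(\sigma,\rho)$-Set}\xspace}
\newcommand{\LS}{\textsc{Linked Selection}\xspace}

\begin{document}
\title{Tight Algorithms for Locally Checkable and Acyclicity Problems Parameterized by Boolean-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Tight Algorithms Parameterized by Boolean-Width}
\institute{}
\maketitle

\begin{abstract}
We determine how the complexity of locally checkable problems depends on boolean-width. Bui-Xuan, Telle, and Vatshelle (2009; TCS 2013) solved these problems in time $2^{\Oh(k^2)}n^{\Oh(1)}$ on layouts of boolean-width $k$. They asked whether the number of \emph{$d$-neighbor equivalence classes} of a cut is polynomial in the number of its $1$-neighbor equivalence classes, which would make the exponent linear. Bergougnoux and Kant\'e (SIDMA 2021) added global constraints to this framework, but left open whether acyclicity can be handled in time polynomial in the number of $d$-neighbor equivalence classes.

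We settle both questions, the first negatively and the second positively, and show that the correct exponent is $k\log k$. Given a layout of boolean-width $k$:
\begin{itemize}
\item Every weighted locally checkable problem with a fixed number of connectivity and acyclicity constraints can be solved deterministically in time $2^{\Oh(k\log k)}n^{\Oh(1)}$.
\item This is optimal for \FVS and \IM.
\item \WSR can be solved in time $2^{\Oh(k)}n^{\Oh(1)}$ if $\rho\subseteq\{0,1\}$ or $\sigma,\rho\in\{\{0\},\NN,\NN^+\}$. For all other nonempty finite or cofinite $\sigma,\rho$, the exponent $k\log k$ is optimal.
\end{itemize}
The lower bounds assume the Primal Pathwidth ETH, which follows from $\mathrm{FPT}\neq\mathrm{W}[1]$. All three results also hold for multi-clique-width, whereas the same problems are single-exponential for clique-width.
\keywords{boolean-width \and multi-clique-width \and acyclicity \and tight algorithms}
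\end{abstract}

\section{Introduction}

Many graph problems ask for a vertex partition that every vertex can verify by counting its neighbors in each part up to some threshold $d$. Such problems are called \emph{locally checkable}~\cite{TP97}. When they are solved by dynamic programming over a cut, all that matters about a vertex set $X$ on one side is the number of neighbors in $X$, capped at $d$, of each vertex on the other side. Bui-Xuan, Telle, and Vatshelle~\cite{BTV13} showed that the number $\nec_d$ of these capped count vectors governs the running time: every locally checkable problem can be solved in time $\Oh^*(\nec_d^{\Oh(1)})$\footnote{We write $\Oh^*$ to suppress factors polynomial in the length of the input.} on a given layout of the graph. This one algorithm applies to clique-width, rank-width, and mim-width alike.

The parameter that belongs to the threshold $d=1$ is \emph{boolean-width}~\cite{BTV11}, defined as $k=\log_2\nec_1$. It is at most the clique-width and can be exponentially smaller. Problems with threshold one, such as \textsc{Independent Set} and \textsc{Dominating Set}, are single-exponential in $k$. For larger thresholds, the known estimate is $\nec_d\leq 2^{dk^2}$, and the running time is $\Oh^*(2^{\Oh(k^2)})$. Already in their first paper on the subject, Bui-Xuan et al.~\cite{BTV09} raised the question whether $\nec_d\leq\nec_1^{f(d)}$ for some function $f$. We show that the truth lies strictly between the two bounds.

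\begin{thm}[informal]\label{thm:intro_nec}
Fix $d\geq2$. The maximum of $\nec_d$ over all cuts with $\nec_1\leq2^k$ is $2^{\Theta(k\log k)}$.
\end{thm}

Bergougnoux and Kant\'e~\cite{BK21} extended the running time $\Oh^*(\nec_d^{\Oh(1)})$ to problems with connectivity constraints. For acyclicity constraints, as in \FVS, they could not bound their running time by a polynomial in $\nec_d$ for any constant $d$, and they analyzed each width-parameter separately. The meta-theorem of Bergougnoux, Dreier, and Jaffke~\cite{BDJ23} needs such separate analyses, too. We observe that acyclicity is the conjunction of a connectivity condition and a locally checkable condition with threshold two. This removes the obstacle.

\begin{thm}[informal]\label{thm:intro_algo}
Every weighted locally checkable problem with threshold $d\geq2$ and a fixed number of connectivity and acyclicity constraints can be solved deterministically in time $\Oh^*(\nec_d^{\Oh(1)})$ on a given layout. In particular, it can be solved in time $\Oh^*(2^{\Oh(k\log k)})$ on a layout of boolean-width $k$.
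\end{thm}

This covers \textsc{Longest Induced Path} and, with $d=2$, \FVS and \textsc{Maximum Induced Tree}.

A large number of equivalence classes does not by itself exclude a faster algorithm, so we also prove lower bounds. The Exponential-Time Hypothesis (ETH) has recently been reported to be false. We use the weaker \emph{Primal Pathwidth ETH} (pw-ETH) of Lampis and Vasilakis~\cite{LV26}. Our lower bounds do not need the full generality of boolean-width. They hold for the linear variant of \emph{multi-clique-width}~\cite{Furer17}, which lies between boolean-width and clique-width.

\begin{thm}\label{thm:intro_lb}
Unless pw-ETH fails, neither \FVS nor \IM can be solved in time $\Oh^*(2^{o(k\log k)})$, even if a linear multi-$k$-expression is given.
\end{thm}

Both problems are single-exponential for clique-width~\cite{BK19,BTV13}. Bergougnoux, Chekan, and Kratsch~\cite{BCK26} found the first problem whose complexity differs between clique-width and multi-clique-width, namely the W[1]-hard \textsc{Max Cut}. To our knowledge, Theorem~\ref{thm:intro_lb} gives the first such separation for fixed-parameter tractable problems.

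Finally, we ask which problems need the logarithmic factor. A \emph{$(\sigma,\rho)$-set} is a vertex set $S$ such that the number of neighbors in $S$ belongs to $\sigma$ for every vertex in $S$, and to $\rho$ for every other vertex. For the weighted problem we obtain a complete classification. The borderline is not the threshold $d$: some problems with arbitrarily large threshold are single-exponential.

\begin{thm}\label{thm:intro_dichotomy}
Let $\sigma,\rho\subseteq\NN$ be nonempty and finite or cofinite. Consider \WSR with a given layout of boolean-width $k$, or with a given multi-$k$-expression.
\begin{itemize}
\item If $\rho\subseteq\{0,1\}$ or $\sigma,\rho\in\{\{0\},\NN,\NN^+\}$, it can be solved in time $\Oh^*(2^{\Oh(k)})$.
\item Otherwise, it can be solved in time $\Oh^*(2^{\Oh(k\log k)})$, but not in time $\Oh^*(2^{o(k\log k)})$ unless pw-ETH fails.
\end{itemize}
\end{thm}

Table~\ref{table:overview} collects the resulting bounds. They are tight up to the constant factor in the exponent, which we do not try to determine.

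\begin{table}[t]
\centering
\begin{tabular}{l|ccc}
Parameters & clique-width & multi-clique-width & boolean-width\\
\hline
\textsc{Dominating Set} & $k$ & $k$ & $k$\\
$(\sigma,\rho)$-sets, $\rho\subseteq\{0,1\}$ & $k$ & $\boldsymbol{k}$ & $\boldsymbol{k}$\\
\IM & $k$ & $\boldsymbol{k\log k}$ & $\boldsymbol{k\log k}$\\
\FVS & $k$ & $\boldsymbol{k\log k}$ & $\boldsymbol{k\log k}$
\end{tabular}
\caption{An entry $g$ stands for running time $\Oh^*(2^{\Oh(g)})$, given a decomposition. Bold entries are proved in this paper, and those equal to $k\log k$ are optimal under pw-ETH. The other entries follow from~\cite{BK19,BTV11,BTV13,Furer17}.}
\label{table:overview}
\end{table}

\subsubsection*{Related work.}
For rank-width, Bergougnoux, Korhonen, and Nederlof~\cite{BKN23} showed under ETH that a quadratic exponent is necessary for \textsc{Independent Set} and several other problems. Liu and Meng~\cite{LM26} extended this to many domination problems. The fine-grained study of multi-clique-width is due to F\"urer~\cite{Furer17} and to Chekan and Kratsch~\cite{CK23}.

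Our dynamic program combines the cut-and-count-technique of Cygan et al.~\cite{CNPPRW22} with the rank-based approach of Bodlaender et al.~\cite{BCKN15}. Describing cuts by their neighborhoods is the idea of Bergougnoux and Kant\'e~\cite{BK21}, and several simultaneous constraints are treated in~\cite{BDJ23,BK21}. Section~\ref{sec:cutandcount} is a self-contained version of their method, in a form that lets us discard states. The upper bound in Theorem~\ref{thm:intro_nec} combines the small representatives of Belmonte and Vatshelle~\cite{BV13} with superimposed codes~\cite{EFF85,KS64}. Storing information in permutations is a familiar route to slightly superexponential lower bounds~\cite{BBKM19,LMS18}. What we add is a way to pass a permutation of $[m]$ across a cut with only $2m$ labels. Gadgets that supply prescribed numbers of selected neighbors were studied systematically by Focke et al.~\cite{Focke23}, and we need a very simple one.

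\subsubsection*{Organization.}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:nec} proves Theorem~\ref{thm:intro_nec}. Section~\ref{sec:cutandcount} develops the dynamic program, and the reductions of Section~\ref{sec:reductions} then yield Theorem~\ref{thm:intro_algo}. Section~\ref{sec:single} contains the algorithmic part of Theorem~\ref{thm:intro_dichotomy}, and Section~\ref{sec:lb} contains all lower bounds. Appendix~\ref{sec:problems} defines the problems.

\section{Preliminaries}\label{sec:prelims}

We write $\NN=\{0,1,2,\ldots\}$, $\NN^+=\NN\setminus\{0\}$, $[a,b]=\{a,\ldots,b\}$, and $[b]=[1,b]$. For a statement $P$, the bracket $[P]$ equals $1$ if $P$ holds and $0$ otherwise. The symbol $\log$ denotes the binary logarithm.

\subsubsection*{Graph Notation.}
Graphs $G=(V,E)$ are simple and undirected, and $n=|V|$. The empty graph counts as connected. For $A\subseteq V$ we put $\co A=V\setminus A$. For $X\subseteq A$, let $\partial_A(X)$ be the set of vertices in $\co A$ with a neighbor in $X$, and let $\cU_A=\{\partial_A(X):X\subseteq A\}$. The size of a largest induced matching in the bipartite graph of the edges between $A$ and $\co A$ is denoted by $\mim(A)$.

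\subsubsection*{Neighbor Equivalence.}
For $d\geq1$, the \emph{$d$-profile} of $X\subseteq A$ is the function on $\co A$ that maps $y$ to $\min(d,|N(y)\cap X|)$. The number of distinct $d$-profiles of subsets of $A$ is $\nec_d(A)$. Thus $\nec_1(A)=|\cU_A|$, and $\nec_d(A)$ is nondecreasing in $d$. It is known that $\nec_1(A)=\nec_1(\co A)$~\cite[Theorem 1.2.3]{Kim82}. The subsets of the endpoints in $A$ of an induced matching have distinct neighborhoods, so
\begin{equation}\label{eq:mim}
\mim(A)\leq\log\nec_1(A).
\end{equation}

\subsubsection*{Layouts and Boolean-Width.}
A \emph{layout} $\cL$ of $G$ is a rooted binary tree whose leaves are the vertices of $G$. For a node $t$, let $V_t$ be the set of leaves below $t$. The sets $V_t$ and $\co{V_t}$ are the \emph{sides} of $\cL$, and $\nec_d(\cL)$ is the maximum of $\nec_d(A)$ over all sides $A$. The \emph{boolean-width} of $\cL$ is $\log\nec_1(\cL)$. When we speak of a layout of boolean-width $k$, we mean that the integer $k\geq2$ is an upper bound on this value.

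\subsubsection*{Multi-Clique-Width.}
In a \emph{multi-$k$-expression}, each vertex carries a subset of the labels $[k]$, and a graph is built by four operations:
\begin{itemize}
\item create a vertex with a given label set;
\item take the disjoint union of two graphs;
\item make every vertex with label $i$ adjacent to every vertex with label $j$, provided that no vertex has both labels;
\item replace label $i$, wherever it occurs, by a possibly empty set of labels.
\end{itemize}
The expression is \emph{linear} if one operand of every union is a single new vertex.

\subsubsection*{Primal Pathwidth ETH.}
The \emph{primal graph} of a CNF formula has the variables as vertices, and two variables are adjacent if they share a clause. A \emph{path decomposition} of width $p$ is a sequence of vertex sets of size at most $p+1$, called \emph{bags}, such that every edge lies in a bag and every vertex lies in a nonempty interval of bags. Every clause is then contained in some bag.

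\begin{cnj}[pw-ETH, \cite{LV26}]
No algorithm decides \textsc{3-Satisfiability} in time $2^{o(p)}n^{\Oh(1)}$ for formulas with $n$ variables, given a path decomposition of the primal graph of width $p$ and polynomial size.
\end{cnj}

Lampis and Vasilakis~\cite{LV26} show that pw-ETH is equivalent to $\mathrm{XNLP}\not\subseteq\mathrm{FPT}$, so it follows from $\mathrm{FPT}\neq\mathrm{W}[1]$. Like them, we read $o(\cdot)$ in the effective sense.

\subsection{Parameter Relationships}

Because of the next lemma, it suffices to give algorithms for boolean-width and lower bounds for multi-clique-width.

\begin{lem}[\cite{Furer17}]\label{lem:mcw}
A multi-$k$-expression of $G$ can be turned in polynomial time into a layout of $G$ of boolean-width at most $k$.
\end{lem}

\begin{proof}
Take the tree of the union-operations. Let $A$ be the vertex set of a subexpression, and consider the labels at the end of this subexpression. Relabelings commute with taking unions of label sets. A later edge-operation joins an outside vertex to some vertex of $X\subseteq A$ exactly if the required label then occurs in $X$. Hence $\partial_A(X)$ depends only on the set of labels that occur in $X$, and $\nec_1(\co A)=\nec_1(A)\leq2^k$. \qed
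\end{proof}

\section{Counting Neighbor Equivalence Classes}\label{sec:nec}

\subsection{Upper Bound}

The bound $2^{dk^2}$ arises from naming up to $dk$ representative vertices with $k$ bits each. We instead name the neighborhoods of $\Oh(\log k)$ subsets of these vertices, again with $k$ bits each. We start with the two known ingredients.

\begin{lem}[\cite{BV13}]\label{lem:small_rep}
Every $X\subseteq A$ has a subset of size at most $d\cdot\mim(A)$ with the same $d$-profile.
\end{lem}

\begin{proof}
For $i=1,\ldots,d$, let $Z_i=X\setminus(X_1\cup\dots\cup X_{i-1})$ and choose an inclusion-minimal $X_i\subseteq Z_i$ with $\partial_A(X_i)=\partial_A(Z_i)$. By minimality, each vertex of $X_i$ has a neighbor in $\co A$ that is adjacent to no other vertex of $X_i$. Hence $|X_i|\leq\mim(A)$. Put $X'=X_1\cup\dots\cup X_d$. If $y\in\co A$ has a neighbor in $X\setminus X'$, then it has a neighbor in every $X_i$, and both profiles take the value $d$ at $y$. Otherwise, $y$ has the same neighbors in $X$ and in $X'$. \qed
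\end{proof}

\begin{lem}[cf.\ \cite{EFF85,KS64}]\label{lem:code}
Let $m,d\geq2$ and $L=\lfloor ed^2\ln m\rfloor+1$. There are sets $T_1,\ldots,T_L\subseteq[m]$ such that, for all $i\in[m]$ and $I\subseteq[m]\setminus\{i\}$ with $|I|<d$, some $T_\ell$ contains $i$ and is disjoint from $I$.
\end{lem}

\begin{proof}
Put each element into each set independently with probability $1/d$. One set works for a given pair $(i,I)$ with probability at least $\frac1d(1-\frac1d)^{d-1}\geq\frac1{ed}$. There are at most $m^d$ pairs, and $m^de^{-L/(ed)}<1$. \qed
\end{proof}

\begin{thm}\label{thm:nec_upper}
Let $d\geq2$, $A\subseteq V$, and $\mim(A)\geq1$. Then
\[
\nec_d(A)\leq\nec_1(A)^{\lfloor ed^2\ln(d\cdot\mim(A))\rfloor+1}.
\]
Consequently, every layout of boolean-width $k$ satisfies $\nec_d(\cL)\leq2^{\Oh(d^2k\log(dk))}$.
\end{thm}

\begin{proof}
Let $m=d\cdot\mim(A)$ and fix $T_1,\ldots,T_L$ as in Lemma~\ref{lem:code}. By Lemma~\ref{lem:small_rep}, every $d$-profile belongs to a set $X=\{x_1,\ldots,x_{m'}\}\subseteq A$ with $m'\leq m$. Put $P_\ell=\partial_A(\{x_i:i\in T_\ell\cap[m']\})$. We show that the tuple $(P_1,\ldots,P_L)\in\cU_A^L$ determines the $d$-profile of $X$.

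For $y\in\co A$, consider
\[
I_y=\{i\in[m']:x_i\in N(y)\},\qquad J_y=\{i\in[m]:y\in P_\ell\text{ for all $\ell$ with }i\in T_\ell\}.
\]
The set $J_y$ depends only on the tuple, and $I_y\subseteq J_y$. Suppose that $|I_y|<d$ and $i\notin I_y$. Then some $T_\ell$ contains $i$ and avoids $I_y$, so $y\notin P_\ell$ and $i\notin J_y$. Hence $J_y=I_y$ whenever $|I_y|<d$. In all cases, $\min(d,|I_y|)=\min(d,|J_y|)$.

The second statement follows from \eqref{eq:mim}, since $\mim(A)=0$ implies $\nec_d(A)=1$. \qed
\end{proof}

\subsection{Lower Bound}

The following cut is the basis of all our lower bounds.

\begin{dfn}
Let $x=(x_{i,a})$ and $y=(y_{j,b})$ be disjoint $m\times m$ arrays of vertices. The \emph{rook join} of $x$ and $y$ consists of the edges $\{x_{i,a},y_{j,b}\}$ with $i=j$ or $a=b$. For a permutation $\pi$ of $[m]$, we write $x[\pi]=\{x_{i,\pi(i)}:i\in[m]\}$.
\end{dfn}

The neighbors of $y_{j,b}$ in $x[\pi]$ are $x_{j,\pi(j)}$ and $x_{\pi^{-1}(b),b}$. They coincide exactly if $\pi(j)=b$, so
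\begin{equation}\label{eq:rook}
|N(y_{j,b})\cap x[\pi]|=2-[\pi(j)=b].
\end{equation}

\begin{thm}\label{thm:nec_lower}
For every $m$, there is a cut with $\nec_1(A)\leq4^m$ and $\nec_d(A)\geq m!$ for all $d\geq2$.
\end{thm}

\begin{proof}
Take a rook join and let $A$ be the array $x$. The set $\partial_A(X)$ depends only on which rows and columns meet $X$, so $\nec_1(A)\leq4^m$. By \eqref{eq:rook}, the sets $x[\pi]$ have pairwise distinct $d$-profiles. \qed
\end{proof}

Theorems~\ref{thm:nec_upper} and~\ref{thm:nec_lower} together prove Theorem~\ref{thm:intro_nec}.

\section{Cut and Count on Layouts}\label{sec:cutandcount}

\subsection{General Approach}

We first define the class of problems. It contains the vertex subset and vertex partitioning problems of Telle and Proskurowski~\cite{TP97}.

\begin{dfn}\label{dfn:problem}
A \emph{$(q,d)$-coloring problem} is given by constants $q,d\geq1$ and a fixed list of \emph{global constraints}. An instance consists of a graph $G$, weights $w\colon V\times[q]\to\ZZ$, and a set $\Phi_v\subseteq[q]\times[0,d]^q$ for each $v\in V$. A coloring $f\colon V\to[q]$ \emph{satisfies} $v$ if
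\[
\Bigl(f(v),\bigl(\min(d,|N(v)\cap f^{-1}(j)|)\bigr)_{j\in[q]}\Bigr)\in\Phi_v.
\]
Each global constraint refers to a set $C\subseteq[q]$ and has one of three forms:
\begin{itemize}
\item \textbf{Connectivity:} $G[f^{-1}(C)]$ is connected.
\item \textbf{Acyclicity:} $G[f^{-1}(C)]$ is a forest.
\item \textbf{Rooted, with $R\subseteq C$:} every component of $G[f^{-1}(C)]$ meets $f^{-1}(R)$.
\end{itemize}
The coloring is \emph{feasible} if it satisfies all vertices and all global constraints. The task is to find a feasible coloring that minimizes $w(f)=\sum_vw(v,f(v))$, or to report that there is none.
\end{dfn}

In this section, all global constraints are rooted. We denote them by $(C_i,R_i)$, $i\in[h]$.

\subsubsection*{Types.}
The \emph{type} $\tau(f)$ of a partial coloring $f\colon A\to[q]$ is the tuple of the $d$-profiles of its $q$ color classes. We use two immediate facts. First, for colorings $f_1,f_2$ of disjoint sets, $\tau(f_1\cup f_2)$ is obtained from $\tau(f_1)$ and $\tau(f_2)$ by adding and capping at $d$. We denote this operation by $\oplus$. Second, for $g\colon\co A\to[q]$, whether $f\cup g$ satisfies all vertices of $A$ depends only on $f$ and $\beta=\tau(g)$. We denote the indicator of this event by $\mathrm{sat}(f,\beta)$.

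\begin{dfn}
A \emph{type system of size $N$} assigns to each side $A$ of $\cL$ a set $\cT_A$ of at most $N$ types of colorings of $A$, such that $\tau(f|_A)\in\cT_A$ for every feasible coloring $f$.
\end{dfn}

\begin{lem}\label{lem:listing}
Suppose that certain types are declared \emph{admissible}, by a property that can be tested in polynomial time. Suppose further that every side has at most $N$ admissible types, and that the restriction of every feasible coloring to every side has an admissible type. Then a type system of size $N$ can be computed in time $\Oh^*(N^{\Oh(1)})$.
\end{lem}

\begin{proof}
For the empty side and for the sides $V_t$ at leaves $t$, list the admissible types directly. If $t$ has children $t_1,t_2$, then $V_t=V_{t_1}\cup V_{t_2}$. If $t$ has parent $t'$ and sibling $t''$, then $\co{V_t}=\co{V_{t'}}\cup V_{t''}$. Process the sides $V_t$ bottom-up and then the sides $\co{V_t}$ top-down. Each remaining side $A$ is then a disjoint union of two processed sides $A_1,A_2$. Let $\cT_A$ consist of the admissible types $\alpha_1\oplus\alpha_2$ with $\alpha_1\in\cT_{A_1}$ and $\alpha_2\in\cT_{A_2}$. By induction, $\cT_A$ contains $\tau(f|_A)$ for every feasible $f$. \qed
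\end{proof}

\subsubsection*{Consistent Cuts.}
An \emph{$i$-cut} of a partial coloring $f$ is a partition $(X_L,X_R)$ of $f^{-1}(C_i)$ such that no edge joins $X_L$ to $X_R$ and $f^{-1}(R_i)\subseteq X_L$. Each component of $G[f^{-1}(C_i)]$ lies in one of the two parts, and it may choose its part exactly if it avoids $f^{-1}(R_i)$. Hence a coloring of $V$ has an odd number of $i$-cuts if and only if it satisfies the $i$-th constraint~\cite{CNPPRW22}.

Fix a side $A$, colorings $f\colon A\to[q]$ and $g\colon\co A\to[q]$, and sets $P,Q\in\cU_A$. Let
\begin{itemize}
\item $a_i(f,P,Q)$ count the $i$-cuts $(X_L,X_R)$ of $f$ with $\partial_A(X_L)=P$ and $\partial_A(X_R)=Q$,
\item $b_i(g,P,Q)$ count the $i$-cuts $(Y_L,Y_R)$ of $g$ with $P\cap Y_R=Q\cap Y_L=\emptyset$.
\end{itemize}
Given a type system, we define two vectors over $\FF_2$. They are indexed by the tuples $\xi=(\alpha,\beta,P_1,Q_1,\ldots,P_h,Q_h)$ in $\cT_A\times\cT_{\co A}\times\cU_A^{2h}$:
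\begin{align*}
\mathbf{x}_f(\xi)&=[\tau(f)=\alpha]\cdot\mathrm{sat}(f,\beta)\cdot\textstyle\prod_{i}a_i(f,P_i,Q_i),\\
\mathbf{y}_g(\xi)&=[\tau(g)=\beta]\cdot\mathrm{sat}(g,\alpha)\cdot\textstyle\prod_{i}b_i(g,P_i,Q_i).
\end{align*}

\begin{lem}\label{lem:inner}
We have $\langle\mathbf{x}_f,\mathbf{y}_g\rangle=1$ if and only if $f\cup g$ is feasible.
\end{lem}

\begin{proof}
If $\tau(f)\notin\cT_A$ or $\tau(g)\notin\cT_{\co A}$, then the inner product is zero and $f\cup g$ is infeasible. Otherwise, the inner product equals
\[
\mathrm{sat}(f,\tau(g))\cdot\mathrm{sat}(g,\tau(f))\cdot\prod_{i\in[h]}\ \sum_{P,Q\in\cU_A}a_i(f,P,Q)\,b_i(g,P,Q).
\]
The first two factors test whether all vertices are satisfied. An $i$-cut of $f\cup g$ consists of an $i$-cut of $f$ and an $i$-cut of $g$ with no edge between $X_L$ and $Y_R$ and none between $X_R$ and $Y_L$. So the $i$-th sum is the number of $i$-cuts of $f\cup g$. \qed
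\end{proof}

\subsection{Dynamic Programming along the Layout}

\begin{lem}\label{lem:dp}
Given a layout $\cL$ and a type system of size $N$, a $(q,d)$-coloring problem with only rooted constraints can be solved deterministically in time $\Oh^*((N\cdot\nec_1(\cL))^{\Oh(1)})$.
\end{lem}

\begin{proof}
Let $U=\nec_1(\cL)$. The vectors have dimension at most $D=N^2U^{2h}$. We compute $\cU_A$ by starting from $\{\emptyset\}$ and, for each $v\in A$, adding the unions of the current sets with $\partial_A(\{v\})$.

To compute the table $a_i(f,\cdot,\cdot)$, start with the value $1$ at $(\emptyset,\emptyset)$ and process the components $K$ of $G[f^{-1}(C_i)]$ one at a time. The old entry at $(P,Q)$ contributes to the new entry at $(P\cup\partial_A(K),Q)$. If $K$ avoids $f^{-1}(R_i)$, it also contributes to $(P,Q\cup\partial_A(K))$. All these sets lie in $\cU_A$, so $\mathbf{x}_f$ can be computed in time $\Oh^*((NU)^{\Oh(1)})$.

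For a family $\cA$ of colorings of $A$, let $\mathrm{reduce}(\cA)$ be obtained as follows. Scan $\cA$ in order of nondecreasing weight, and keep $f$ if $\mathbf{x}_f$ is not in the span of the vectors kept so far. At most $D$ colorings are kept. For every $f\in\cA$, the vector $\mathbf{x}_f$ is a sum of vectors $\mathbf{x}_{f'}$ of kept colorings with $w(f')\leq w(f)$. If $f\cup g$ is feasible, then one of these summands has inner product $1$ with $\mathbf{y}_g$. By Lemma~\ref{lem:inner}, the corresponding $f'\cup g$ is feasible.

At a leaf $t$, let $\cA_t$ consist of all $q$ colorings of $V_t$. At a node $t$ with children $t_1,t_2$, let
\[
\cA_t=\mathrm{reduce}(\{f_1\cup f_2:f_1\in\cA_{t_1},\,f_2\in\cA_{t_2}\}).
\]
We claim that for every feasible coloring $f\cup g$, where $f$ colors $V_t$, there is an $f'\in\cA_t$ with $w(f')\leq w(f)$ such that $f'\cup g$ is feasible. This is clear at the leaves. At an inner node, use induction to replace first $f|_{V_{t_1}}$ and then $f|_{V_{t_2}}$, and apply the property of $\mathrm{reduce}$. Thus the family at the root contains an optimum solution if there is one, and we find it by testing every member. Each call of $\mathrm{reduce}$ is a Gaussian elimination on at most $\max(q,D)^2$ vectors. \qed
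\end{proof}

\section{Reductions}\label{sec:reductions}

We now replace connectivity and acyclicity constraints by rooted constraints. Both reductions \emph{refine} the colors: a color $j$ is replaced by pairs $(j,z)$, where $z$ ranges over a set of constant size. The capped counts of the refined colors determine the capped count of any union of refined color classes. So all earlier constraints and the weights carry over, also when the threshold is raised. The graph and its layout do not change.

\subsection{Connectivity}

\begin{lem}\label{lem:conn}
An instance with a connectivity constraint reduces to $n$ instances in which this constraint is replaced by a rooted one, the number of colors is doubled, and the threshold is unchanged.
\end{lem}

\begin{proof}
The graph $G[f^{-1}(C)]$ is connected if and only if there is a vertex $u\in V$ that lies in each of its components. We create one instance for every $u\in V$. Refine the colors by a bit, and use the sets $\Phi_v$ to force the bit to be $1$ exactly at $u$. Impose the rooted constraint $(C\times\{0,1\},C\times\{1\})$. The best solution among the $n$ instances is an optimum of the original one. \qed
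\end{proof}

\subsection{Acyclicity}

For treewidth, one recognizes a forest by counting its vertices and edges~\cite{BCKN15,CNPPRW22}. As pointed out in~\cite{BK21}, the number of edges across a dense cut is too expensive to track. We avoid counting edges by assigning each edge to one of its endpoints. For this we use the folklore device of recording the depth in a rooted tree modulo three.

\begin{lem}\label{lem:forest}
A graph $H$ is a forest if and only if there are a labeling $\lambda\colon V(H)\to\ZZ_3$ and a set $Z\subseteq V(H)$ such that
\begin{enumerate}
\item adjacent vertices have different labels,
\item every vertex $v$ has at most one neighbor with label $\lambda(v)-1$, and it has none if $v\in Z$,
\item every component of $H$ meets $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
If $H$ is a forest, let $Z$ contain one vertex of each component, and let $\lambda$ be the distance to $Z$ modulo $3$.

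Conversely, by the first condition every edge can be written as $\{u,v\}$ with $\lambda(u)=\lambda(v)-1$. Charge this edge to $v$. By the second condition, each vertex is charged at most once, and the vertices of $Z$ are never charged. By the third condition, a component with $c$ vertices therefore has at most $c-1$ edges. So it is a tree. \qed
\end{proof}

\begin{lem}\label{lem:acyc}
An acyclicity constraint can be replaced by a rooted constraint, if the number of colors is multiplied by six and the threshold $d$ is replaced by $\max(d,2)$.
\end{lem}

\begin{proof}
Refine each color by a label in $\ZZ_3$ and a bit that indicates membership in $Z$. Apply Lemma~\ref{lem:forest} to $H=G[f^{-1}(C)]$. The first two conditions only require a vertex to count neighbors in unions of color classes up to two, so they can be added to the sets $\Phi_v$. The third condition is a rooted constraint. \qed
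\end{proof}

We obtain the precise form of Theorem~\ref{thm:intro_algo}.

\begin{thm}\label{thm:algo}
Consider a $(q,d)$-coloring problem. Let $d'=\max(d,2)$ if it has an acyclicity constraint, and $d'=d$ otherwise. Given a layout $\cL$, the problem can be solved deterministically in time $\Oh^*(\nec_{d'}(\cL)^{\Oh(1)})$. If $\cL$ has boolean-width $k$, this is at most $\Oh^*(2^{\Oh(k\log k)})$.
\end{thm}

\begin{proof}
Lemmata~\ref{lem:conn} and~\ref{lem:acyc} produce $n^{\Oh(1)}$ instances of a $(q',d')$-coloring problem with only rooted constraints, where $q'$ is a constant. Declare all types admissible. Lemma~\ref{lem:listing} yields a type system of size $\nec_{d'}(\cL)^{q'}$, and we apply Lemma~\ref{lem:dp}. The last statement follows from Theorem~\ref{thm:nec_upper}. \qed
\end{proof}

For \FVS we use two colors, for deleted and for remaining vertices, and one acyclicity constraint. So $d'=2$ in this case.

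\section{Single-Exponential Algorithms for $(\sigma,\rho)$-Sets}\label{sec:single}

Fix finite or cofinite sets $\sigma,\rho$. If membership in $\sigma$ and in $\rho$ is constant on the integers from $d$ onwards, then \WSR is a $(2,d)$-coloring problem without global constraints. Theorem~\ref{thm:algo} therefore gives the running time $\Oh^*(2^{\Oh(k\log k)})$ in general. For $\sigma,\rho\in\{\{0\},\NN,\NN^+\}$ we can take $d=1$, and we recover the known bound $\Oh^*(2^{\Oh(k)})$~\cite{BTV13}.

For the rest of this section, assume that $\rho\subseteq\{0,1\}$, take $d\geq2$, and fix a layout of boolean-width $k$. A side may have $2^{\Theta(k\log k)}$ types, but we will see that only $2^{\Oh(k)}$ of them can occur in solutions.

\subsection{Structure of Solutions}

For a side $A$ and $X\subseteq A$, we define
\[
F(X)=\{y\in\partial_A(A\setminus X):|N(y)\cap X|\geq2\}.
\]
We call $X$ \emph{thin} if $|F(X)|\leq k$. Identify $X$ with the coloring of $A$ whose classes are $X$ and $A\setminus X$. Since $d\geq2$, thinness can be read off from the type.

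\begin{lem}\label{lem:thin}
If $S$ is a $(\sigma,\rho)$-set, then $X=S\cap A$ is thin for every side $A$.
\end{lem}

\begin{proof}
Every $y\in F(X)$ has two neighbors in $S$, so $y\in S$ because $\rho\subseteq\{0,1\}$. Choose a neighbor $x_y\in A\setminus X$ of $y$. As $x_y\notin S$, it has at most one neighbor in $S$. So $y$ is its only neighbor in $F(X)$. Hence the edges $\{x_y,y\}$ form an induced matching of the cut, and $|F(X)|\leq\mim(A)\leq k$ by \eqref{eq:mim}. \qed
\end{proof}

\subsection{Counting Thin Types}

Two neighborhoods reveal about half of $F(X)$. Repeating this $\log k$ times would reveal all of it, but would reintroduce the logarithmic factor. The next lemma shows that no repetition is needed for small sets. It is a variant of Shearer's inequality~\cite{CGFS86} in which the revealed coordinates may depend on the set.

\begin{lem}\label{lem:half}
Let $\cF$ and $\cY$ be families of subsets of a finite set, where every member of $\cF$ has size at most $k$. Suppose that for every $F\in\cF$ there is a random set $Y\in\cY$ such that $Y\subseteq F$ always holds and each element of $F$ lies in $Y$ with probability at least $1/2$. Then $|\cF|\leq2\cdot4^k|\cY|^2$.
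\end{lem}

\begin{proof}
Fix $s\leq k$, and let $\cF_s$ be the family of the $M\geq1$ members of size $s$. Order the ground set and view each $F\in\cF_s$ as an increasing sequence $(v_1,\ldots,v_s)$. Among the members of $\cF_s$ that start with $v_1,\ldots,v_{i-1}$, let $p_i(F)$ be the fraction that continue with $v_i$. Then $\prod_ip_i(F)=1/M$.

Give $v_i$ the weight $-\log p_i(F)\geq0$, so that the total weight is $\log M$. The random set $Y$ has expected weight at least $\frac12\log M$. So there is a set $Y_F\in\cY$ with $Y_F\subseteq F$ whose set of positions $I_F=\{i:v_i\in Y_F\}$ satisfies
\[
\prod_{i\notin I_F}p_i(F)\geq M^{-1/2}.
\]

Fix a pair $(Y,I)$ that arises in this way, and generate a random sequence from left to right. At the positions in $I$, write the elements of $Y$ in increasing order. At any other position, choose a uniformly random member of $\cF_s$ that extends the current prefix and write its next element; abort if there is none. Every $F$ with $(Y_F,I_F)=(Y,I)$ is generated with probability $\prod_{i\notin I}p_i(F)\geq M^{-1/2}$. Hence there are at most $M^{1/2}$ such $F$.

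Summing over all pairs gives $M\leq2^s|\cY|M^{1/2}$, that is, $M\leq4^s|\cY|^2$. The claim follows by summing over $s$. \qed
\end{proof}

\begin{lem}\label{lem:thin_count}
The thin subsets of a side $A$ have at most $2\cdot(256(d+1)^2)^k$ types.
\end{lem}

\begin{proof}
There are at most $4^k$ choices for the pair of sets $P=\partial_A(X)$ and $Q=\partial_A(A\setminus X)$. Fix such a pair. Let $\cF$ be the family of the sets $F(X)$ for thin $X$ with this pair, and let
\[
\cY=\{Q\cap P_1\cap P_2:P_1,P_2\in\cU_A\}.
\]
Then $|\cY|\leq4^k$. Given $X$, split it uniformly at random into $X_1$ and $X_2$, and put $Y=Q\cap\partial_A(X_1)\cap\partial_A(X_2)$. A vertex of $Y$ has two neighbors in $X$, so $Y\subseteq F(X)$. A vertex of $F(X)$ has two neighbors in $X$, which are separated with probability $1/2$. So Lemma~\ref{lem:half} gives $|\cF|\leq2\cdot64^k$.

Now fix $F=F(X)$ as well. There are at most $(d+1)^{2k}$ choices for the values of the two profiles on $F$. These choices determine the type. Indeed, a vertex $y\in\co A\setminus Q$ has all its neighbors from $A$ in $X$, and a vertex $y\in Q\setminus F$ has exactly $[y\in P]$ neighbors in $X$. In both cases we know the exact number of neighbors of $y$ in $X$, and hence also in $A\setminus X$. \qed
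\end{proof}

\begin{thm}\label{thm:single}
If $\rho\subseteq\{0,1\}$, then \WSR can be solved deterministically in time $\Oh^*(2^{\Oh(k)})$, given a layout of boolean-width $k$.
\end{thm}

\begin{proof}
Declare the types of thin sets admissible. By Lemmata~\ref{lem:thin}, \ref{lem:thin_count}, and~\ref{lem:listing}, we can compute a type system of size $2^{\Oh(k)}$ in time $\Oh^*(2^{\Oh(k)})$. Apply Lemma~\ref{lem:dp}. \qed
\end{proof}

\section{Lower Bounds}\label{sec:lb}

We transform a formula of pathwidth $p$ into a graph of linear multi-clique-width $\Oh(p/\log p)$. The graph is a sequence of small \emph{pieces}, one per clause. The truth values that a piece hands to later pieces are packed into permutations of $[m]$, where $m$ is a small power of $p$. A rook join transmits such a permutation, and hence $\Theta(m\log m)$ bits, with $2m$ labels. The pieces are so small that they may be arbitrary graphs. We first carry out the packing for an intermediate problem, and then implement this problem in three ways.

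\subsection{Linked Selection}

\begin{dfn}
An instance of \LS consists of a graph $H$, an integer $m$, and the following structure.
\begin{itemize}
\item $V(H)$ is partitioned into \emph{pieces} $W_1,\ldots,W_T$, and no edge joins two pieces.
\item Each piece is partitioned into cliques, called \emph{groups}.
\item There are pairwise disjoint \emph{registers}. A register is an $m\times m$ array of vertices of one piece, whose rows are groups and whose columns are cliques.
\item The registers are paired into \emph{links} $(x,y)$, where $x\subseteq W_{t'}$ and $y\subseteq W_{t''}$ for some $t'<t''$. This link is \emph{active} at all $t\in[t',t'']$.
\end{itemize}
A \emph{selection} is an independent set of $H$ with one vertex from every group. It meets each register $x$ in a set $x[\pi]$, and we say that $x$ \emph{holds} the permutation $\pi$. A \emph{solution} is a selection in which the two registers of every link hold the same permutation. The question is whether a solution exists.
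\end{dfn}

\begin{lem}\label{lem:linked}
Let $\varphi$ be a 3-CNF formula, given with a path decomposition of width at most $p$, where $p$ is larger than a suitable constant. In polynomial time, we can compute an equivalent instance of \LS in which every piece has at most $p^{1/3}$ vertices and at most $r$ links are active at any $t$, where $rm=\Oh(p/\log p)$.
\end{lem}

\begin{proof}
Let $m\geq2$ be fixed later, and let $L=\lfloor\log m!\rfloor=\Theta(m\log m)$. Fix a polynomial-time computable injection from $\{0,1\}^L$ to the permutations of $[m]$, for example the lexicographic enumeration. The standard translation of circuits into formulas yields a 3-CNF formula of size $m^{\Oh(1)}$, the \emph{encoder}. It has $L$ input variables, $m^2$ output variables $o_{i,a}$, and auxiliary variables. Each assignment of the inputs extends to a satisfying assignment, and in every such extension the outputs form the matrix of the permutation assigned to the input.

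\paragraph{Blocks.}
Choose for each clause a bag that contains it. Number the clauses $C_1,\ldots,C_T$ in the order of their bags $B_1,\ldots,B_T$, where bags may repeat. By greedy coloring of intervals, assign each variable a \emph{slot} in $[p+1]$ such that variables in a common bag have different slots. Divide the slots into $\lceil(p+1)/L\rceil$ \emph{blocks} of at most $L$ slots. We say that $t$ \emph{touches} a block if a variable of $C_t$ has its slot in this block. So each $t$ touches at most three blocks.

\paragraph{Local formulas.}
For every $t$, we build a formula $\varphi_t$ on private variables. It has a copy of each variable of $B_t$ whose slot lies in a block touched by $t$, and it contains the clause $C_t$ on these copies. Now let $t<t'$ be two consecutive indices that touch the same block. Let $Z$ be the set of the at most $L$ variables in $B_t\cap B_{t'}$ with a slot in this block. Add one encoder to $\varphi_t$ and one to $\varphi_{t'}$. Their inputs are the respective copies of $Z$, in the same order, padded with variables that are forced to be zero. We call these two encoders \emph{partners}.

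Partners have equal outputs if and only if the two copies of $Z$ have equal values. The bags that contain a variable $v$ form an interval. So the indices with a copy of $v$ are consecutive among those that touch the block of $v$, and each two successive copies are compared by a pair of partners. Hence $\varphi$ is satisfiable if and only if all $\varphi_t$ can be satisfied such that all partners have equal outputs.

\paragraph{Pieces.}
The piece $W_t$ has a group $\{v^0,v^1\}$ for each variable $v$ of $\varphi_t$. For each clause of $\varphi_t$, it has a group with one vertex per literal, and this vertex is adjacent to the vertex $v^c$ for which $v=c$ falsifies the literal. For each encoder, it has a register $x$, and $x_{i,a}$ is adjacent to $o_{i,a}^0$. We turn all groups and all columns of registers into cliques, and we link the registers of partners.

A selection defines a satisfying assignment of each $\varphi_t$, and every register holds the output permutation of its encoder. Conversely, satisfying assignments of the formulas $\varphi_t$ extend to a selection. So the instance is equivalent to $\varphi$.

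\paragraph{Size.}
Each $\varphi_t$ contains at most six encoders, so $|W_t|\leq m^c$ for an absolute constant $c\geq1$. Put $m=\lfloor p^{1/(3c)}\rfloor$. At most two links per block are active at any $t$. Hence $rm\leq2m\lceil(p+1)/L\rceil=\Oh(p/\log m+m)=\Oh(p/\log p)$. \qed
\end{proof}

From now on, we fix an instance as in Lemma~\ref{lem:linked}. We denote its number of groups by $g$. Each of our three graphs will have the following form.

\begin{dfn}
A graph $G$ \emph{follows} the instance if $V(G)$ is partitioned into \emph{parts} $V_1,\ldots,V_T$ of size $\Oh(p^{2/3})$ such that the following holds. For every link from $W_t$ to $W_{t'}$, there is an $m\times m$ array of vertices in $V_t$, and the neighborhood of each vertex of $V_{t'}$ in this array is a union of rows and columns. There are no other edges between different parts.
\end{dfn}

\begin{lem}\label{lem:width}
If $G$ follows the instance, then a linear multi-$k$-expression of $G$ with $k=\Oh(p/\log p)$ can be computed in polynomial time.
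\end{lem}

\begin{proof}
We create the parts in order. Each vertex of the current part gets a private label, and each active link owns $m$ row labels and $m$ column labels. This needs $\Oh(p^{2/3})+2mr$ labels.

Create the vertices of $V_t$ one at a time. A vertex in the array of a link that starts at $t$ also receives its row label and its column label. Create the edges inside $V_t$ with the private labels. For a link that ends at $t$, join the private label of each vertex of $V_t$ to the labels of those rows and columns of the array to which it is completely adjacent. No vertex carries both labels of such an operation. Finally, remove the private labels and the labels of the links that end at $t$, so that they can be reused. \qed
\end{proof}

\subsection{Feedback Vertex Set}

\subsubsection*{Construction.}
Start with $H$. As in the textbook reduction from \textsc{Vertex Cover}, add for each edge $\{u,v\}$ of $H$ a new vertex $e_{uv}$ adjacent to $u$ and $v$, and put it into the part of $u$ and $v$. For each link $(x,y)$, add the rook join of $x$ and $y$. The resulting graph $G$ follows the instance.

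\begin{lem}\label{lem:fvs}
The graph $G$ has a feedback vertex set of size at most $|V(H)|-g$ if and only if the instance has a solution.
\end{lem}

\begin{proof}
Let $S$ be a solution and delete $V(H)\setminus S$. As $S$ is independent in $H$, every vertex $e_{uv}$ is left with degree at most one. The edges of $G[S]$ come from the rook joins. By \eqref{eq:rook}, they form a perfect matching between $x[\pi]$ and $y[\pi]$ for each link. Since the registers are disjoint, no cycle remains.

Conversely, let $D$ be a feedback vertex set of size at most $|V(H)|-g$. Every cycle through $e_{uv}$ passes through $u$, so we may assume $D\subseteq V(H)$. Because of the added triangles, $S=V(H)\setminus D$ is independent in $H$. As $|S|\geq g$, it is a selection. Suppose that the registers of a link $(x,y)$ hold permutations $\pi\neq\pi'$. The vertex $x_{i,\pi(i)}$ is adjacent to the selected vertices of $y$ in rows $i$ and $\pi'^{-1}(\pi(i))$. The set $I=\{i:\pi(i)\neq\pi'(i)\}$ is nonempty, and $\pi'^{-1}\circ\pi$ permutes it without fixed points. So the selected vertices of $x$ and $y$ in the rows $I$ induce a $2$-regular graph. This contradicts that $G-D$ is a forest. \qed
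\end{proof}

\subsection{Induced Matching and Finite $\sigma$}

In this subsection, $\sigma$ is finite with maximum $s\geq1$, and $\NN^+\subseteq\rho$. For $\sigma=\{1\}$ and $\rho=\NN$, the $(\sigma,\rho)$-sets are the vertex sets of induced matchings.

\subsubsection*{Construction.}
Replace each vertex $u$ of $H$ by a clique $K_u$ of size $s+1$, and make $K_u$ complete to $K_v$ for every edge $\{u,v\}$ of $H$. For each link $(x,y)$, add two new $m\times m$ arrays $x'$ and $y'$, in the parts of $x$ and $y$ respectively, together with their rook join. Make $x'_{i,a}$ complete to $K_{x_{i,a'}}$ for all $a'\neq a$, and likewise for $y'$. For each $i\in[m]$, add $s-1$ \emph{helpers} to the part of $y$. Turn these helpers, row $i$ of $x'$, and row $i$ of $y'$ into one clique.

The resulting graph $G$ follows the instance, with the arrays $x'$. Its vertices are partitioned into cliques that we call \emph{cells}: one cell $\bigcup_{u\in Q}K_u$ for each group $Q$, and one cell for each row of each link. Let $c$ be the number of cells.

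\begin{lem}\label{lem:im}
The graph $G$ has a $(\sigma,\rho)$-set of size at least $(s+1)c$ if and only if the instance has a solution.
\end{lem}

\begin{proof}
Given a solution, take $K_u$ for all selected vertices $u$, all helpers, and the sets $x'[\pi]$ and $y'[\pi]$ for each link whose registers hold $\pi$. This set has $s+1$ vertices in every cell, and it induces no edge between different cells. So each of its vertices has $s\in\sigma$ neighbors in it, and every other vertex has at least one.

Conversely, let $S$ be a $(\sigma,\rho)$-set of size at least $(s+1)c$. A clique contains at most $s+1$ vertices of $S$, so every cell contains exactly $s+1$. Each vertex of $S$ thus has $s$ neighbors from $S$ in its own cell, and none in any other cell. In each group, choose a vertex $u$ with $K_u\cap S\neq\emptyset$. These vertices form a selection.

Let the registers of a link $(x,y)$ hold $\pi$ and $\pi'$. For $a\neq\pi(i)$, the vertex $x'_{i,a}$ has a neighbor from $S$ in $K_{x_{i,\pi(i)}}$, so $x'_{i,a}\notin S$. The same argument applies to $y'$. Hence the $s+1$ vertices of $S$ in the cell of row $i$ are $x'_{i,\pi(i)}$, $y'_{i,\pi'(i)}$, and the helpers. If $\pi\neq\pi'$, then $\pi(i)=\pi'(j)$ for some $i\neq j$. But then $x'_{i,\pi(i)}$ and $y'_{j,\pi'(j)}$ are adjacent vertices of $S$ in different cells, a contradiction. \qed
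\end{proof}

\subsection{The Remaining Pairs $(\sigma,\rho)$}

In this subsection, $\sigma$ and $\rho$ are nonempty and finite or cofinite, and one of the following holds.
\begin{enumerate}
\item[(a)] $\rho$ is finite with maximum $\theta\geq2$.
\item[(b)] $\rho$ is cofinite, and the largest number missing from $\rho$ is $\theta-1\geq1$.
\item[(c)] $\NN^+\subseteq\rho$, $\sigma$ is cofinite, and the largest number missing from $\sigma$ is $\theta-1\geq1$.
\end{enumerate}
We express the instance by linear equations. Each equation is tested in one direction by a \emph{checker} vertex, and the budget enforces the other direction.

\subsubsection*{Equations.}
We use a $0/1$-variable for each vertex of $H$, and a slack variable $e_{uv}$ for each edge of $H$. The equations are
\begin{align}
\textstyle\sum_{u\in Q}u&=1&&\text{for each group }Q,\label{eq:group}\\
u+v+e_{uv}&=1&&\text{for each edge }\{u,v\},\label{eq:edge}\\
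y_{j,b}+\textstyle\sum_{(i,a):\,i=j\text{ or }a=b}x_{i,a}&=2&&\text{for each link $(x,y)$ and }j,b\in[m].\label{eq:link}
\end{align}
Equations \eqref{eq:group} and \eqref{eq:edge} describe the selections. If $x$ holds $\pi$, then by \eqref{eq:rook} equation \eqref{eq:link} says that $y_{j,b}=[\pi(j)=b]$. So the system has a $0/1$-solution if and only if the instance has a solution. For an equation $E$, let $\ell_E$ denote the value of its left-hand side and $r_E\in\{1,2\}$ its right-hand side.

\subsubsection*{Switches.}
Fix $s\in\sigma$ and $s'\in\rho\setminus\{0\}$. In case (c), we take $s=\theta$. A \emph{switch} has the vertex set $\{0,1\}\times[s+1]\times[s']$. Its edges join $(z,i,j)$ to $(z,i',j)$ for $i\neq i'$, and $(0,i,j)$ to $(1,i,j')$ for all $j,j'$. Every vertex has $s$ neighbors with the same first coordinate and $s'$ neighbors with the other one. So each of the two \emph{halves} of the switch, given by the first coordinate, is a $(\sigma,\rho)$-set of the switch. We designate one vertex as the \emph{portal}.

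\subsubsection*{Construction.}
Create a switch for each variable. For each equation $E$, create a checker that is adjacent to the portals of the variables of $E$ and to the portals of $\theta-r_E$ new switches. The portals of these new switches are \emph{required}. The checkers are \emph{forbidden} in cases (a) and (b), and required in case (c).

Every variable switch goes into the part of its piece. The checker of an equation and its new switches go into the part of the corresponding group, edge, or register $y$. The resulting graph $G$ follows the instance, with the portals of the registers $x$ as arrays.

Let $\varepsilon=-1$ in case (a), and $\varepsilon=1$ otherwise. Let $\Lambda$ be the total number of occurrences of variables in equations, and let $K=1+\Lambda+\sum_Er_E$. The portal of a variable that occurs in $j$ equations has weight $\varepsilon j$. Required vertices have weight $-K$, forbidden vertices have weight $K$, and all other vertices have weight $0$. If there are $\nu$ required vertices, the budget is $\overline b=-K\nu+\varepsilon\sum_Er_E$.

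\begin{lem}\label{lem:rest}
The graph $G$ has a $(\sigma,\rho)$-set of weight at most $\overline b$ if and only if the instance has a solution.
\end{lem}

\begin{proof}
Consider a $0/1$-solution of the equations. In each switch, take the half that contains the portal if the portal is required or its variable is $1$, and the other half otherwise. In case (c), also take all checkers. This set has weight $\overline b$. Every checker has exactly $\theta$ neighbors in it, which is allowed. In cases (a) and (b), no vertex of a switch has a chosen neighbor outside of its switch. In case (c), the portals gain chosen neighbors. This is harmless, because $\sigma$ contains all numbers from $s$ onwards and $\rho$ contains all numbers from $s'$ onwards.

Conversely, let $S$ be a $(\sigma,\rho)$-set of weight at most $\overline b$. A set that omits a required vertex or contains a forbidden one has weight at least $-K\nu+K-\Lambda>\overline b$, so $S$ does neither. Set a variable to $1$ exactly if its portal is in $S$. The checker of $E$ then has $\ell_E+\theta-r_E$ neighbors in $S$.

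In case (a), this number is at most $\theta$, so $\ell_E\leq r_E$ for all $E$. In cases (b) and (c), it differs from $\theta-1$, so $\ell_E\neq r_E-1$. For \eqref{eq:group} and \eqref{eq:edge}, this means $\ell_E\geq1$. The left-hand side of \eqref{eq:link} contains the group formed by row $j$ of $x$, so it is at least $1$. Being different from $1$, it is at least $2$.

Thus $\varepsilon(\ell_E-r_E)\geq0$ for all $E$ in every case. The weight of $S$ equals $\overline b+\sum_E\varepsilon(\ell_E-r_E)$, so all equations hold. \qed
\end{proof}

We can now prove the two remaining theorems of the introduction.

\begin{proof}[of Theorems~\ref{thm:intro_lb} and~\ref{thm:intro_dichotomy}]
Given a 3-CNF formula with a path decomposition of width $p$, we may increase $p$ by a constant so that Lemma~\ref{lem:linked} applies. Each of the three constructions runs in polynomial time. By Lemma~\ref{lem:width}, it comes with a linear multi-$k$-expression for some $k=\Theta(p/\log p)$, and hence with a layout of boolean-width $k$ by Lemma~\ref{lem:mcw}. As $k\log k=\Oh(p)$, an algorithm with running time $\Oh^*(2^{o(k\log k)})$ for the target problem would refute pw-ETH. So Theorem~\ref{thm:intro_lb} follows from Lemmata~\ref{lem:fvs} and~\ref{lem:im}.

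The algorithms of Theorem~\ref{thm:intro_dichotomy} were given in Section~\ref{sec:single}, and they apply to multi-$k$-expressions by Lemma~\ref{lem:mcw}. For the lower bound, suppose that $\rho$ contains a number larger than $1$, and that $\sigma$ and $\rho$ do not both belong to $\{\{0\},\NN,\NN^+\}$. If $\rho\notin\{\NN,\NN^+\}$, then case (a) or (b) holds. Otherwise, $\sigma\notin\{\{0\},\NN,\NN^+\}$. If $\sigma$ is cofinite, then case (c) holds. In these three cases we use Lemma~\ref{lem:rest}. If $\sigma$ is finite, then its maximum is positive, and we use Lemma~\ref{lem:im} with all weights equal to $-1$. All weights are polynomially bounded. \qed
\end{proof}

\appendix

\section{Problem Definitions}\label{sec:problems}

\noindent\textbf{Feedback Vertex Set}
\begin{itemize}
\item[] \textbf{Input:} A graph $G$ and an integer $\overline b$.
\item[] \textbf{Question:} Can $G$ be made acyclic by deleting at most $\overline b$ vertices?
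\end{itemize}

\noindent\textbf{Induced Matching}
\begin{itemize}
\item[] \textbf{Input:} A graph $G$ and an integer $\overline b$.
\item[] \textbf{Question:} Does $G$ have a $1$-regular induced subgraph with at least $\overline b$ edges?
\end{itemize}

\noindent\textbf{Maximum Induced Tree / Longest Induced Path}
\begin{itemize}
\item[] \textbf{Input:} A graph $G$ and an integer $\overline b$.
\item[] \textbf{Question:} Does some set of at least $\overline b$ vertices induce a tree / a path?
\end{itemize}

\noindent\textbf{Weighted $(\sigma,\rho)$-Set}
\begin{itemize}
\item[] \textbf{Input:} A graph $G=(V,E)$, weights $w\colon V\to\ZZ$, and an integer $\overline b$.
\item[] \textbf{Question:} Is there a set $S\subseteq V$ of weight at most $\overline b$ with $|N(v)\cap S|\in\sigma$ for all $v\in S$ and $|N(v)\cap S|\in\rho$ for all $v\notin S$?
\end{itemize}

\noindent\textbf{3-Satisfiability}
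\begin{itemize}
\item[] \textbf{Input:} A CNF formula $\varphi$ with at most three literals per clause.
\item[] \textbf{Question:} Is $\varphi$ satisfiable?
\end{itemize}

\end{document}
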